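\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Exponentially small probabilities in high dimensions]{Gaussian approximation of exponentially small probabilities in high dimensions}
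\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a normalized sum of $n$ independent centered random vectors in $\R^d$ with bounded coordinates and arbitrary covariance, and let $Z$ be its Gaussian counterpart. Berry--Esseen bounds cannot resolve probabilities below $n^{-1/2}$. We show that Gaussian approximation over rectangles extends down to probabilities $\exp(-n/\mathrm{polylog}(dn))$. Throughout this range, $\log\Pr(W\in A)\sim\log\Pr(Z\in A)$ for centered rectangles $A$ that contain a fixed cube. For a general rectangle the exponent is given, up to a vanishing enlargement, by Cram\'er's rate function together with a Gaussian correction. We also prove that at level $e^{-k}$ the concentration functions of $W$ and $Z$ have the same exponent as soon as the rectangle is enlarged by more than $\sqrt{k/n}$, up to logarithmic factors. The range and this enlargement are both optimal up to logarithmic factors.
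\end{abstract}
\maketitle

\section{Introduction}

Consider independent mean-zero random vectors $X_1,\dots,X_n$ with values in $[-B,B]^d$, and put
$$
W:=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad \Sigma:=\E[WW^T],\qquad Z\sim N(0,\Sigma).
$$
The high-dimensional central limit theorem says that $\Pr(W\in A)$ is close to $\Pr(Z\in A)$ for every rectangle $A$, even if $d$ is far larger than $n$. We ask how small $\Pr(W\in A)$ can be while the Gaussian distribution still determines it.

The additive error $\varrho:=\sup_A|\Pr(W\in A)-\Pr(Z\in A)|$ has been studied intensively since \cite{CCK13,CCK17}. For unit variances and non-degenerate $\Sigma$, Chernozhukov, Chetverikov and Koike \cite{CCK23} bounded it by a multiple of $B(\log d)^{3/2}n^{-1/2}\log n$. Aronow and Lopatto \cite{AL26} removed the factor $\log n$. Following work of Gao and Zhang \cite{GZ26}, rates close to $n^{-1/2}$ were obtained for arbitrary correlations in \cite{LM26,CCKK26}, and He and Cheng \cite{HC26} proved an optimal bound, which gives
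\begin{equation}\label{eq:additive}
\varrho\le CB(\log d)^{3/2}n^{-1/2}.
\end{equation}
A bound like \eqref{eq:additive} cannot tell a probability of $1/n$ from zero. Relative errors for small \emph{exit} probabilities $\Pr(W\notin A)$ can be deduced from it by taking products of independent copies \cite{CC26,HC26}. That device does not apply when $\Pr(W\in A)$ itself is small, as it is in small ball problems, local limit theorems and vector balancing.

Write $L:=\log(dn)$, let $e^{-k}$ be the size of the probability in question, and regard $B$ as fixed for the moment. Our results imply that
\begin{equation}\label{eq:intro1}
\frac{\log\Pr(W\in A)}{\log\Pr(Z\in A)}\to1\qquad\text{whenever}\qquad k\ge1,\quad (k+L)L^{16}=o(n),
\end{equation}
for all centered rectangles $A$ containing a fixed cube. No condition is placed on $\Sigma$, and the $X_i$ may be lattice valued. The conclusion fails when $k$ is of order $n$.

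For rectangles that are not centered, the plain Gaussian approximation survives only up to $k\approx\sqrt n$. We prove that
\begin{equation}\label{eq:intro2}
-\log\Pr(W\in A)\approx\inf_{y\in\R^d}\big\{\kappa^*(y)+\D_A(y)\big\}
\end{equation}
for \emph{every} rectangle in the range \eqref{eq:intro1}, up to a vanishing enlargement of $A$. Here $\kappa^*$ is Cram\'er's rate function of $W$, and $\D_A(y)$ is the entropy cost of confining $N(y,\Sigma)$ to $A$ without moving its mean. Thus the law of the summands affects the price of moving the mean, while the price of confinement depends on $\Sigma$ alone.

Both statements rest on a comparison of L\'evy concentration functions. We show that $\sup_x\Pr(W\in x+A)$ and $\sup_x\Pr(Z\in x+A)$ bound each other, to leading exponential order, once $A$ is enlarged by more than
\begin{equation}\label{eq:intro3}
BL^4\sqrt{(k+L)/n}.
\end{equation}
Apart from the powers of $L$, this is optimal for every $k\le n$. For bounded $k$ it is the scale of the Berry--Esseen theorem, and for $k\approx n$ it is the scale of Spencer's theorem \cite{S85}.

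Earlier results on such small probabilities are of three kinds. Small deviation theorems such as Mogul'skii's \cite{M74} use the structure of a particular process. Fourier methods give precise Gaussian formulas for particular systems of linear equations \cite{BH10,KLP17}; the maximum entropy formula of Barvinok and Hartigan \cite{BH10} is the closest precedent for the form of \eqref{eq:intro2}. Finally, the partial coloring method \cite{S85,G89,R17} applies to arbitrary vectors and to Gaussian measures as small as $e^{-cn}$, but it proves that signs exist, in a dilated body, and does not count them. To our knowledge, none of \eqref{eq:intro1}--\eqref{eq:intro3} was known.

We use the Slepian--Stein interpolation of \cite{CCK13,CCK23}. As in \cite{LM26,HC26}, we control second derivatives through log-concavity, which is what allows $\Sigma$ to be singular. Three further ideas make the argument multiplicative. The first is a version of Nazarov's inequality that is sharp for polytopes of small Gaussian measure. The second is an exact expansion of a smoothed indicator as a Poisson mixture of log-concave functions, in which a translation only changes the weights. The third is to follow, along the interpolation, the translate of largest probability. Maximality forces square-root cancellation among the active faces, and this produces the $\sqrt k$ in \eqref{eq:intro3}.

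Section \ref{sec:main} states the main results, Section \ref{sec:skew} treats summands with zero skewness, and Section \ref{sec:app} gives an application to vector balancing. Section \ref{sec:smooth} states the smoothing inequalities. Proofs are in Sections \ref{sec:proofs} and \ref{sec:proofsmooth}, and Section \ref{sec:aux} lists the classical facts that we use.

\subsection{Notation}
Throughout, $n,d\ge3$, $k\in[1,n]$, and
$$
L:=\log(dn),\qquad K:=k+L,\qquad \xi_i:=X_i/\sqrt n,\qquad\delta:=B/\sqrt n.
$$
Note that $2<L\le K\le e^{2L}$. The class $\mathcal R$ consists of the rectangles $A=\prod_j[a_j,b_j]$ with finite endpoints; since $W$ is bounded, finiteness is no real restriction. We write $A^s:=\prod_j[a_j-s,b_j+s]$ and call $A$ centered if $A=-A$. The concentration function of a random vector $V$ is $\Q(V,A):=\sup_x\Pr(V\in x+A)$. We write $|\cdot|$ for the Euclidean norm, $\partial_a$ for the derivative along $a$, and $\KL$ for relative entropy. The letters $c,C,C_1,\dots$ stand for positive universal constants.

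\section{Gaussian Approximations}\label{sec:main}

In the first two theorems, $(V,V')$ is either $(W,Z)$ or $(Z,W)$.

\begin{theorem}[Concentration Functions]\label{thm:conc}
Let $s_0:=CBL^4\sqrt{K/n}$. If $A\in\mathcal R$ and $\Q(V,A)\ge e^{-k}$, then for all $s\ge s_0$,
$$
\log\Q(V',A^s)\ge\log\Q(V,A)-K(s_0/s)^2-1/n.
$$
\end{theorem}

Without the supremum over translations, the enlargement has to be linear in $k$.

\begin{theorem}[Fixed Rectangles]\label{thm:fixed}
Let $s:=CBL^3K/\sqrt n$. If $A\in\mathcal R$ and $\Pr(V\in A)\ge e^{-k}$, then
$$
\log\Pr(V'\in A^s)\ge\log\Pr(V\in A)-1/n.
$$
\end{theorem}

To go beyond $k\approx\sqrt n$, define $\kappa(h):=\log\E e^{\ip hW}$, $\kappa^*(y):=\sup_h\{\ip hy-\kappa(h)\}$, and
\begin{equation}\label{eq:D}
\begin{split}
\D_A(y)&:=\inf\big\{\KL(\nu\,\|\,N(y,\Sigma)):\ \nu(A)=1,\ \nu\text{ has mean }y\big\}\\
&\phantom{:}=-\log\inf_{g\in\R^d}\E\big[e^{\ip gZ}1_A(y+Z)\big].
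\end{split}
\end{equation}
The two expressions agree by Lemma \ref{lem:entropy}(ii). Put
$$
\I(A):=\inf_{y\in\R^d}\big\{\kappa^*(y)+\D_A(y)\big\}.
$$

\begin{theorem}[All Rectangles, Full Range]\label{thm:full}
Suppose that $K\le n/L^8$, and let $\eps:=(K/n)^{1/4}$ and $s:=CB\eps L^3$. For every $A\in\mathcal R$:
\begin{itemize}
\item[(i)] if $\Pr(W\in A)\ge e^{-k}$, then $\log\Pr(W\in A)\le-\I(A^s)+\eps K+CL$;
\item[(ii)] if $\I(A)\le k$, then $\log\Pr(W\in A^s)\ge-\I(A)-\eps K-CL$.
\end{itemize}
Moreover, $\I(A)=-\log\Pr(Z\in A)$ whenever $A$ is centered.
\end{theorem}

For centered rectangles the enlargement can be removed altogether.

\begin{corollary}[Small Ball Probabilities]\label{cor:ball}
Let $A\in\mathcal R$ be centered and contain $[-r,r]^d$, where $0<r\le B$. Set $k:=\max\{1,-\log\Pr(Z\in A)\}$ and
$$
\Delta:=\frac{BL^4}r\min\Big\{\frac K{\sqrt n},\Big(\frac Kn\Big)^{1/4}\Big\}.
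$$
If $\Delta\le c$, then
$$
\big|\log\Pr(W\in A)-\log\Pr(Z\in A)\big|\le C\Delta k.
$$
\end{corollary}

This proves \eqref{eq:intro1}. It also shows that, for fixed $B/r$, the ratio of the two probabilities tends to one when $KL^2=o(n^{1/4})$.

\begin{remark}[Relation to Previous Work]
For unit variances, Theorem \ref{thm:fixed} with $k=\log n$ and Nazarov's inequality \cite{N03} give $\varrho\le CBL^{9/2}n^{-1/2}$. So we recover the power of $n$ in \cite{CCK23,LM26,CCKK26,HC26} for arbitrary correlations, though not the sharp power of $\log d$. We have not tried to optimize the powers of $L$.
\end{remark}

\begin{proposition}[Lower Bounds]\label{prop:lower}
Let $4\le k\le n$. For each of the following statements there are i.i.d.\ centered $X_i\in[-B,B]^d$ and $A\in\mathcal R$ for which it holds.
\begin{itemize}
\item[(i)] $A$ is centered, $\Pr(W\in A)\ge e^{-k}$, and $\Q(Z,A^s)\le e^{-d/3}$ for $s\le B\sqrt{k/(2n)}$.
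\item[(ii)] $\Pr(Z\in A)\ge e^{-k}$, and $\Pr(W\in A^s)=0$ for $s<Bk/(10\sqrt n)$.
\end{itemize}
\end{proposition}

\begin{remark}[Optimality]
Take $d=n^2$ in Proposition \ref{prop:lower}. It shows that the enlargements in Theorems \ref{thm:conc} and \ref{thm:fixed} are optimal in $B$, $k$ and $n$ up to logarithmic factors. Part (ii) shows that $\I(A)$ cannot be replaced by $-\log\Pr(Z\in A)$ in Theorem \ref{thm:full}. Part (i) shows that no such theorem holds with a vanishing enlargement when $k$ is of order $n$. One gap remains: Theorem \ref{thm:full} has the enlargement $(k/n)^{1/4}$, our lower bound is $(k/n)^{1/2}$, and we do not know the true exponent.
\end{remark}

\section{A Special Case: Zero Skewness}\label{sec:skew}

If the third moments vanish, the loss in the exponent in Theorem \ref{thm:conc} disappears.

\begin{theorem}[Concentration Functions, Zero Skewness]\label{thm:skew}
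Suppose that $\E[X_{ij}X_{il}X_{im}]=0$ for all $i,j,l,m$. Let $s:=CBL^{5/2}\sqrt{K/n}$, and let $(V,V')$ be $(W,Z)$ or $(Z,W)$. If $A\in\mathcal R$ and $\Q(V,A)\ge e^{-k}$, then
$$
\log\Q(V',A^s)\ge\log\Q(V,A)-1/n.
$$
\end{theorem}

The example for Proposition \ref{prop:lower}(i) is symmetric, so this enlargement is again optimal up to logarithmic factors. For Rademacher sums, Theorem \ref{thm:skew} is a Littlewood--Offord inequality for boxes with constant $e^{1/n}$, together with its converse.

\section{Application to Vector Balancing}\label{sec:app}

Let $v_1,\dots,v_n\in[-1,1]^d$ be arbitrary vectors, and fix $r\in(0,1)$. Let $\mathcal N$ be the number of $\sigma\in\{-1,1\}^n$ with $\|\sum_i\sigma_iv_i\|_\infty\le r\sqrt n$. If the $v_i$ are the covariates of $n$ experimental units, then $2^{-n}\mathcal N$ is the chance that a random treatment assignment balances every covariate. Let $\gamma$ be the probability of the same event when the $\sigma_i$ are independent standard normal variables. Corollary \ref{cor:ball} gives
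$$
\log(2^{-n}\mathcal N)=(1+o(1))\log\gamma+o(1)\qquad\text{if}\qquad\big(L+\log(1/\gamma)\big)L^{16}=o(n).
$$
By \v Sid\'ak's inequality, $\log(1/\gamma)=O(d)$. Hence the formula holds for \emph{every} array of vectors with $d=o(n/\log^{16}n)$, and for much larger $d$ when the coordinates are strongly correlated. For comparison, the second moment calculation in \cite{TMR20} concerns random $v_i$.

The range cannot be extended to $d=n$. If the $v_i$ are the columns of a Hadamard matrix, then $|\sum_i\sigma_iv_i|=n$ for all signs, so $\mathcal N=0$, whereas $\log(1/\gamma)=O(n)$.

\section{Multiplicative Smoothing Inequalities}\label{sec:smooth}

We start with an inequality for the standard Gaussian measure $\gamma_m$ on $\R^m$.

\begin{lemma}[Multiplicative Nazarov Inequality]\label{lem:naz}
Let $\psi(x)=\prod_{j=1}^p\psi_j(\ip{a_j}x)$, where $a_j\in\R^m$ and each $\psi_j\colon\R\to[0,1]$ is log-concave and upper semicontinuous. Suppose that $\int\psi\,d\gamma_m=e^{-\ell}>0$, and let $d\nu=e^\ell\psi\,d\gamma_m$. Then
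$$
m-\int|x|^2\,d\nu\le C(1+\ell)\log(2p).
$$
\end{lemma}

If $\psi$ is the indicator of a polytope $P$, the left side is the derivative of $\log\gamma_m(uP)$ at $u=1$. Consequently, if $A\in\mathcal R$ contains a neighborhood of the origin, then $\ell(u):=-\log\Pr(Z\in uA)$ satisfies
\begin{equation}\label{eq:dilation}
1+\ell(v)\le1+\ell(u)\le(v/u)^{CL}(1+\ell(v)),\qquad0<u\le v.
\end{equation}

\begin{remark}[Relation to Previous Work]
De, Nadimpalli and Servedio \cite[Proposition 69]{DNS23}, building on \cite{N03}, bound the derivative of $\gamma_m(uP)$ itself by $C\log p$. This corresponds to $e^\ell$ in place of $1+\ell$. Like Nazarov, we use the nearest point projection, but we need faces of all codimensions.
\end{remark}

We will work with rectangles cut by one half-space. Let $\mathcal P$ be the class of polytopes
$$
P=\{w\in\R^d:\ip{u_j}w\le b_j,\ j=1,\dots,p\}
$$
whose normals $u_j$ are the $2d$ signed coordinate vectors and at most one more vector of unit $\ell_1$-norm. The polytope $P^s$ is obtained by adding $s$ to every $b_j$. Given $P\in\mathcal P$ and $\beta,\theta>0$, define
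$$
\phi_j(w):=\theta e^{\beta(\ip{u_j}w-b_j)},\qquad S:=\sum_{j=1}^p\phi_j,\qquad f:=e^{-S}.
$$
For $Y\in\{0,1,2,\dots\}^p$, write $|Y|:=\sum_jY_j$ and
$$
q_Y(w):=\prod_{j=1}^pe^{-2\phi_j(w)}\frac{\phi_j(w)^{Y_j}}{Y_j!},\qquad R_Y(y):=\prod_{j=1}^p\big(2-e^{\beta\ip{u_j}y}\big)^{Y_j}.
$$

\begin{lemma}[Poisson Expansion]\label{lem:poisson}
If $\beta\|y\|_\infty\le1/10$, then
\begin{equation}\label{eq:poisson}
f(w+y)=\sum_Yq_Y(w)R_Y(y),
\end{equation}
and the series can be differentiated term by term. Moreover, for $t\in(0,1)$, the function $F_Y(w):=\E q_Y(w+\sqrt tZ)$ satisfies
\begin{equation}\label{eq:second}
\sum_{i=1}^n\E\big|\partial_{\xi_i}^2F_Y(w)\big|\le\frac{CL}t\,F_Y(w)\log\frac e{F_Y(w)},\qquad w\in\R^d.
\end{equation}
\end{lemma}

Now let $W_t:=\sqrt{1-t}\,W+\sqrt t\,Z$, with $Z$ independent of the $X_i$, and put
$$
\pi(t,x):=\E f(x+W_t),\qquad \bar S:=\frac{\E[(Sf)(x+W_t)]}{\pi(t,x)},\qquad\rho:=\beta\delta.
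$$

\begin{lemma}[Interpolation]\label{lem:interp}
Let $t\in(0,1)$ and $x\in\R^d$ satisfy $\pi(t,x)\ge e^{-3K}$. Assume one of the following:
\begin{itemize}
\item[(A)] $\rho KL^2\le c$;
\item[(B)] $\rho^2KL^3\le c$, and $x$ maximizes $\pi(t,\cdot)$;
\item[(C)] the conditions in \textup{(B)} hold, and the $X_i$ have zero third moments.
\end{itemize}
Let $\eta:=0$ in cases \textup{(A)} and \textup{(C)}, and $\eta:=C\rho^2K^2L^5$ in case \textup{(B)}. Then
$$
|\partial_t\log\pi(t,x)|\le\min\Big\{\frac{\bar S+\eta}t+n^{-3},\ CnK\Big\}.
$$
\end{lemma}

Since $\bar S=-\partial\log\pi/\partial\log\theta$, the term $\bar S/t$ can be paid for by slowly moving the faces of $P$ outward.

\section{Proofs for Sections \ref{sec:main} and \ref{sec:skew}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:conc}, \ref{thm:fixed} and \ref{thm:skew}]
We prove the three theorems with any $P\in\mathcal P$ in place of $A$. Choose $C_1$ so that $t_0:=e^{-C_1L}$ satisfies $CnKt_0\le n^{-3}$, with $C$ as in Lemma \ref{lem:interp}. Set $\beta:=(C_1+9)L/s$. If the constants in the theorems are large enough, then $\rho$ satisfies the bound in (A) for Theorem \ref{thm:fixed}, and the bound in (B) for the other two. For Theorem \ref{thm:conc} we also have
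$$
C_1L\eta\le C\delta^2K^2L^8/s^2\le K(s_0/s)^2\le K.
$$

For $\tau\in[0,1]$, let $t(\tau)=\tau$ if $V=W$ and $t(\tau)=1-\tau$ if $V=Z$. Let $\pi_\tau(x)$ be $\pi(t(\tau),x)$ computed with
$$
\theta=\theta(\tau):=\exp\Big(-5L-\int_0^\tau\frac{1\{t(u)\ge t_0\}}{t(u)}\,du\Big).
$$
Put $M(\tau):=\pi_\tau(0)$ for Theorem \ref{thm:fixed}, and $M(\tau):=\max_x\pi_\tau(x)$ otherwise. The maximum exists because $f$ vanishes at infinity. The function $M$ is continuous because $\pi_\tau(x)$ is continuous in $\tau$ uniformly in $x$.

The lower right Dini derivative of $\log M$ at $\tau$ is at least $\partial_\tau\log\pi_\tau(x)$, where $x$ is the point defining $M(\tau)$. As long as $M(\tau)\ge e^{-3K}$, Lemma \ref{lem:interp} bounds this from below by $-\eta/t-n^{-3}$ for $t>t_0$, because the change in $\theta$ contributes $+\bar S/t$. For $t<t_0$ the lower bound is $-CnK$. Integrating,
\begin{equation}\label{eq:M}
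\log M(\tau)\ge\log M(0)-C_1L\eta-2n^{-3}.
\end{equation}
At $\tau=0$ we have $S\le pe^{-5L}\le n^{-3}$ on $P$, so $\pi_0(x)\ge e^{-n^{-3}}\Pr(x+V\in P)$. The right side of \eqref{eq:M} therefore exceeds $-3K$, and by continuity \eqref{eq:M} holds for all $\tau\le1$. At $\tau=1$ we have $S\ge e^{4L}\ge3K+3L$ outside $P^s$. Hence
$$
\pi_1(x)\le\Pr(x+V'\in P^s)+n^{-3}M(1).
$$
Combining the three bounds, the total loss in the logarithm is at most $C_1L\eta+5n^{-3}\le C_1L\eta+1/n$.
\end{proof}

For Theorem \ref{thm:full} we need Theorem \ref{thm:conc} under exponential tilting. Let $d\Pr_h:=e^{\ip hW-\kappa(h)}d\Pr$, and let $W_h$ have the law of $W$ under $\Pr_h$.

\begin{lemma}\label{lem:tilt}
Let $K\le n/L^8$, $\eps:=(K/n)^{1/4}$, $s:=CB\eps L^3$ and $\eta_0:=\eps K+L$. Suppose that
$$
\mathcal B(h):=\kappa(h)/2-\kappa(h/2)\le10K,
$$
and let $(V,V')$ be $(W_h,Z)$ or $(Z,W_h)$. If $P\in\mathcal P$ and $\Q(V,P)\ge e^{-10K}$, then
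$$
\log\Q(V',P^s)\ge\log\Q(V,P)-\eta_0.
$$
\end{lemma}

\begin{proof}
Under $\Pr_h$ the $X_i$ are independent, and after centering they are bounded by $2B$. Let $Z_h$ be centered Gaussian with the covariance of $W_h$. Theorem \ref{thm:conc} for $\mathcal P$, at level $11K\le n$, compares $W_h$ with $Z_h$. With enlargement $s/2$ its loss is at most $K\eps^2L^2+1/n\le\eps K+1/n$. Since $\log4+1/n\le L$, it suffices to show that for all $P\in\mathcal P$,
\begin{equation}\label{eq:gausscomp}
\Q(Z_1,P^{s/2})\ge\Q(Z_2,P)/4,
\end{equation}
where $(Z_1,Z_2)$ is $(Z,Z_h)$ or $(Z_h,Z)$.

Let $\mu_{1i}$ and $\mu_{2i}$ be the corresponding laws of $\xi_i$, and let $r_i:=d\mu_{1i}/d\mu_{2i}$. We have $\prod_i\int\sqrt{r_i}\,d\mu_{2i}=e^{-\mathcal B(h)}$, and so $\sum_i\int(\sqrt{r_i}-1)^2d\mu_{2i}\le20K$. On $E_i:=\{\sqrt{r_i}>1+\eps\}$ we have $r_i\le4\eps^{-2}(\sqrt{r_i}-1)^2$. Thus $\sum_i\mu_{1i}(E_i)\le80K/\eps^2$. With $m_i$ the mean of $\mu_{2i}$,
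$$
\Cov(Z_1)\preceq(1+\eps)^2\Cov(Z_2)+\Sigma',\qquad \Sigma':=\sum_i\int_{E_i}(z-m_i)(z-m_i)^Td\mu_{1i}(z),
$$
and the diagonal entries of $\Sigma'$ are at most $320B^2\eps^2$. Adding an independent vector cannot increase a concentration function. So, with an independent $Z'\sim N(0,\Sigma')$,
$$
\Q(Z_1,P^{s/2})\ge\Q((1+\eps)Z_2+Z',P^{s/2}).
$$
We may assume that $\Q(Z_2,P)>0$. Let $x$ maximize $\Pr(Z_2\in x+P)$. By the Cameron--Martin formula and maximality,
$$
\E[e^{\ip g{Z_2}}\mid Z_2\in x+P]\le e^{g^T\Cov(Z_2)g/2},\qquad g\in\R^d.
$$
Hence $\|Z_2\|_\infty\le CB\sqrt L$ with conditional probability at least $1/2$. Also $\|Z'\|_\infty\le CB\eps\sqrt L$ with probability at least $1/2$. This gives \eqref{eq:gausscomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $A$ be centered. Taking $y=0$ and conditioning $Z$ on $A$ gives $\I(A)\le-\log\Pr(Z\in A)$. Conversely, $\kappa^*\ge0$, and $\D_A(y)\ge-\log\Pr(y+Z\in A)\ge-\log\Pr(Z\in A)$ by Anderson's inequality. This proves the last assertion.

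From now on $A\in\mathcal R$ is arbitrary, and $s$ and $\eta_0\le2K$ are as in Lemma \ref{lem:tilt}. We prove (i) with enlargement $3s$ and (ii) with enlargement $4s$. This suffices because $\I$ decreases as the rectangle grows.

\medskip
\textbf{Step 1: proof of (i).} Write $\Pr(W\in A)=e^{-k_0}$ and $A':=A^{3s}$. Define
$$
J(h):=\sup_y\{-\ip hy-\D_{A'}(y)\},\qquad G:=\kappa+J.
$$
If $P'\subset A'$ is closed and convex, then
\begin{equation}\label{eq:J}
J(h)\ge-\max_{w\in P'}\ip hw+\log\Q(Z,P').
\end{equation}
Indeed, let $\nu$ be the law of $x+Z$ conditioned on $P'$, and let $y\in P'$ be its mean. Then $\D_{A'}(y)\le\KL(\nu\|N(y,\Sigma))\le\KL(\nu\|N(x,\Sigma))=-\log\Pr(x+Z\in P')$.

By \eqref{eq:J} and Lemma \ref{lem:tilt} with $h=0$, the convex function $J$ is finite and $-k_0-\eta_0\le G(0)\le0$. By \eqref{eq:D} and Pr\'ekopa's theorem, $\D_{A'}$ is convex and lower semicontinuous. Lemma \ref{lem:convex} then gives $\inf G=-\I(A')$.

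Suppose that $\inf G<-k_0-\eta_0-2L$. Then there is $h\ne0$ with $G(h)=-k_0-\eta_0-2L$ and $G\ge G(h)$ on the segment $[0,h]$. Since $J$ is convex,
$$
\mathcal B(h)\le\tfrac12G(0)+\tfrac12G(h)-G(h/2)\le-\tfrac12G(h)\le10K.
$$
Let $u:=h/\|h\|_1$. The range of $\ip uW$ is covered by $n$ intervals of length $s$. So for some $a$,
\begin{equation}\label{eq:slab}
\Pr(W\in A,\ a-s\le\ip uW\le a)\ge e^{-k_0-L}.
\end{equation}
Put $P:=A\cap\{\ip u\cdot\le a\}$ and $\alpha:=\|h\|_1(a-s)-\kappa(h)$. The translate $P^s-2s\sign(h)$ lies in $A'\cap\{\ip u\cdot\le a-s\}$, so \eqref{eq:J} yields
\begin{equation}\label{eq:G}
G(h)\ge-\alpha+\log\Q(Z,P^s).
\end{equation}
We apply Lemma \ref{lem:tilt} twice. Without tilting, it gives $\log\Q(Z,P^s)\ge-k_0-L-\eta_0$, and then \eqref{eq:G} forces $\alpha\ge L$. By \eqref{eq:slab}, therefore, $\Pr_h(W\in P)\ge e^{\alpha-k_0-L}\ge e^{-K}$. With the tilt $h$, the lemma now gives $\log\Q(Z,P^s)\ge\alpha-k_0-L-\eta_0$. Then \eqref{eq:G} gives $G(h)\ge-k_0-L-\eta_0$, a contradiction. Hence $\I(A')\le k_0+\eta_0+2L$.

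\medskip
\textbf{Step 2: translates that average to zero.} Assume $\I(A)\le k$. Choose $y$, and a law $\nu$ on $A$ with mean $y$, such that $k_1:=\kappa^*(y)$ and $k_2:=\KL(\nu\|N(y,\Sigma))$ satisfy $k_1+k_2\le\I(A)+1\le K$. Fix $h=\|h\|_1u$ with $\|u\|_1=1$, and let $P:=A\cap\{w:\ip u{w-y}\le0\}$. We claim that
\begin{equation}\label{eq:half}
\Q(Z,P)\ge e^{-k_2-L}.
\end{equation}
The function $\psi(a):=-\log\Pr(y+Z\in A,\ \ip uZ\le a)$ is nonincreasing, and it is convex by Pr\'ekopa's theorem. Its definition gives $\Pr(y+Z\in A,\ \psi(\ip uZ)\ge z)\le e^{-z}$ for $z\ge0$. Therefore
$$
\E\big[1_A(y+Z)e^{(1-1/n)\psi(\ip uZ)}\big]\le n.
$$
Jensen's inequality and Lemma \ref{lem:entropy}(i) give
$$
(1-1/n)\psi(0)\le(1-1/n)\int\psi(\ip u{w-y})\,d\nu(w)\le k_2+\log n.
$$
Since $K\le n/L^8$, this implies $\psi(0)\le k_2+L$, and \eqref{eq:half} follows.

Define $k_3:=k_2+L+\eta_0\le4K$ and
$$
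G_y(h):=\kappa(h)-\ip hy\ge-k_1,\quad \ell(x):=\log\Pr(W\in x+A^{2s}),\quad\Gamma(h):=\sup_x\{\ell(x)+\ip hx\}.
$$
Suppose that $G_y(h)\le k_3$. Then $\mathcal B(h)=G_y(h)/2-G_y(h/2)\le3K$. By \eqref{eq:half} and Lemma \ref{lem:tilt}, there is $x$ with $\Pr_h(W\in x+P^s)\ge e^{-k_3}$. Put $x':=x+s\sign(h)$. On this event, $W\in x'+A^{2s}$ and $\ip hW\le\ip h{x'+y}$. Undoing the tilt, we get
$$
\Gamma(h)\ge\ell(x')+\ip h{x'}\ge G_y(h)-k_3\ge-k_1-k_3.
$$
If instead $G_y(h)>k_3$, choose $\tau\in(0,1)$ with $G_y(\tau h)=k_3$. The last display gives $\Gamma(\tau h)\ge0\ge\Gamma(0)$, and so $\Gamma(h)\ge0$ by convexity. Thus $\inf\Gamma\ge-k_1-k_3$.

By Lemma \ref{lem:convex}(ii), there are finitely many points $x_l$, $l\ge1$, and positive weights $p_l$ summing to one, such that
$$
\Big\|\sum_lp_lx_l\Big\|_\infty\le s,\qquad\bar k:=-\sum_lp_l\ell(x_l)\le k_1+k_3+1\le6K.
$$

\medskip
\textbf{Step 3: proof of (ii).} We average these translates coordinate by coordinate. The construction combines Marton's coupling \cite{M86} with random midpoints, as used on the discrete cube by Ollivier and Villani \cite{OV12}.

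Let $\mu=\otimes_i\mu_i$ be the law of $(\xi_i)_{i\le n}$, and let $\nu_l$ be $\mu$ conditioned on $W\in x_l+A^{2s}$. Generate $\xi^0\sim\mu$ and $\xi^l\sim\nu_l$ one index at a time. At step $i$, couple each $\xi_i^l$ maximally with $\xi_i^0$, given the past. Let $r_{il}$ be the conditional density of $\xi_i^l$ with respect to $\mu_i$, and put
$$
h_{il}^2:=1-\int\sqrt{r_{il}}\,d\mu_i,\qquad H_l:=\#\{i:\xi_i^l\ne\xi_i^0\},\qquad H:=\sum_lp_lH_l.
$$
The product $\prod_ir_{il}(\xi_i^l)^{-1/2}(1-h_{il}^2)^{-1}$ has mean one, and $\prod_ir_{il}(\xi_i^l)=e^{-\ell(x_l)}$. Hence
$$
\E\exp\Big(\sum_ih_{il}^2\Big)\le e^{-\ell(x_l)/2}.
$$
Let $\lambda:=\sqrt{K/n}\le1$. The conditional probability that $\xi_i^l\ne\xi_i^0$ is at most $\sqrt2h_{il}$, and $(e^\lambda-1)\sqrt2h_{il}\le2\lambda^2+h_{il}^2$. Hence
$$
\E\exp\Big(\lambda H_l-\sum_ih_{il}^2\Big)\le e^{2K}.
$$
By the Cauchy--Schwarz and H\"older inequalities, $\E e^{\lambda H/2}\le e^{K+\bar k/4}$. It follows that $\Pr(H>7\sqrt{nK})\le e^{-K}\le1/n$.

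Draw independent indices $I_1,\dots,I_n$ with law $(p_l)$, and set $\hat\xi_i:=\xi_i^{I_i}$. Given the whole past, $\hat\xi_i$ has density $\sum_lp_lr_{il}$. By the chain rule and convexity of relative entropy, the law $\hat\nu$ of $(\hat\xi_i)$ satisfies $\KL(\hat\nu\|\mu)\le\sum_lp_l\KL(\nu_l\|\mu)=\bar k$.

Conditionally on all the $\xi^l$, $l\ge0$, the $\hat\xi_i$ are independent. Their sum has mean in $\sum_lp_lx_l+A^{2s}\subset A^{3s}$, and its coordinates have variance at most $4\delta^2H$. By Bernstein's inequality, with probability at least $1-2/n$ the sum differs from its conditional mean by at most $C\delta\big((nK)^{1/4}\sqrt L+L\big)\le s$ in every coordinate. Lemma \ref{lem:entropy}(i) now gives
$$
-\log\Pr(W\in A^{4s})\le\frac{\bar k+\log2}{1-2/n}\le\I(A)+\eps K+CL,
$$
which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Since $\Delta\le c$, we have $3K\le n/L^8$, so the theorems apply at level $3k$. If $K\le n^{1/3}$, we use Theorem \ref{thm:fixed}. Otherwise we use Theorem \ref{thm:full}; in that case $L^4\le1/\eps\le n^{1/6}$, so $K\le2k$ and $\eps K\ge1$. In both cases the enlargement satisfies $s/r\le C\Delta/L$, and the loss in the logarithm is at most $C\Delta k$.

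We have $((1-s/r)A)^s\subset A$ and $A^s\subset(1+s/r)A$. By \eqref{eq:dilation}, the logarithms of the Gaussian probabilities of $(1\pm s/r)A$ are within $C\Delta k$ of $\log\Pr(Z\in A)$. The first inclusion gives $\log\Pr(W\in A)\ge\log\Pr(Z\in A)-C\Delta k\ge-3k$. The second then gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(i) Let $X_i$ be uniform on $\{-B,B\}^d$ with probability $k/(2n)$ and zero otherwise, and let $A=\{0\}$. Then $\Pr(W=0)\ge(1-k/(2n))^n\ge e^{-k}$. The coordinates of $Z$ are independent with variance $B^2k/(2n)$, so $\Q(Z,A^s)\le0.7^d\le e^{-d/3}$.

(ii) Put $q:=k/(10n)$. Let every coordinate of $X_i$ equal $B(\omega_i-q)$, where $\omega_i$ is Bernoulli with mean $q$. Let $a:=B\sqrt nq$ and $A=[-3a,-2a]^d$. All coordinates of $W$ are at least $-a$, so $\Pr(W\in A^s)=0$ for $s<a$. On the other hand, $\Pr(Z\in A)$ is the standard normal measure of $[2z,3z]$, where $z^2=nq/(1-q)\in[k/10,k/9]$. This is at least $\sqrt{k/(20\pi)}\,e^{-k/2}\ge e^{-k}$.
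\end{proof}

\section{Proofs for Section \ref{sec:smooth}}\label{sec:proofsmooth}

\begin{proof}[Proof of Lemma \ref{lem:naz}]
\textbf{Step 1.} Suppose first that $\psi=1_P$, where $P$ is an intersection of $p$ closed half-spaces. Put $\vartheta:=1/(20\log(4p))$. Let $\Pi$ be the nearest point projection onto $P/(1+\vartheta)$, and let $v(x):=x-\Pi x$. The point $\Pi x$ lies in the relative interior of a unique face. Let $D(x)$ be the codimension of that face, and let $N_x$ be the orthogonal projection onto its normal space. Then $v(x)=N_xv(x)$, the map $v$ is Lipschitz and piecewise affine, and its derivative is $N_x$ almost everywhere.

For $x\in P$, the characterization of the projection gives $\ip v{x/(1+\vartheta)-\Pi x}\le0$. Hence $|v|^2\le\vartheta\ip xv\le\vartheta|N_xx||v|$, and so
\begin{equation}\label{eq:v}
|v|\le\vartheta|N_xx|,\qquad0\le\ip xv\le\vartheta|N_xx|^2\qquad\text{on }P.
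\end{equation}
Since $(1+\vartheta)\Pi x\in P$, the vector field $(1+\vartheta)\Pi x-x=\vartheta x-(1+\vartheta)v$ has a nonpositive outward component on $\partial P$. Multiply it by the Gaussian density and apply the divergence theorem on $P$. This gives
\begin{equation}\label{eq:div}
\vartheta(m-\E_\nu|x|^2)\le(1+\vartheta)\E_\nu[D-\ip xv]\le2\E_\nu D.
\end{equation}

It remains to show that $\E_\nu D\le C(1+\ell)$. The map $x\mapsto x+v(x)$ is injective, because $v$ is monotone, and its Jacobian is $2^D$. A change of variables gives
$$
\int\exp\big(D\log2-\ip xv-|v|^2/2\big)\,d\gamma_m\le1.
$$
By Lemma \ref{lem:entropy}(i) and \eqref{eq:v},
\begin{equation}\label{eq:D1}
(\log2)\,\E_\nu D\le\ell+2\vartheta\,\E_\nu|N_xx|^2.
\end{equation}
A normal space of dimension $j$ is spanned by $j$ of the $p$ normals, so there are at most $p^j$ such spaces. Therefore
$$
\int\exp\big(|N_xx|^2/4-D\log(4p)\big)\,d\gamma_m\le\sum_{j\ge0}p^j2^{j/2}(4p)^{-j}\le2,
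$$
and Lemma \ref{lem:entropy}(i) gives $\E_\nu|N_xx|^2\le4\big(\ell+1+\log(4p)\,\E_\nu D\big)$. Insert this into \eqref{eq:D1}. Since $8\vartheta\log(4p)=2/5<\log2$, we obtain $\E_\nu D\le C(1+\ell)$, and \eqref{eq:div} completes this step.

\medskip
\textbf{Step 2.} For general $\psi$, let $U_1,\dots,U_p$ be independent and uniform on $(0,1)$. The set $P_U:=\{x:\psi_j(\ip{a_j}x)\ge U_j\text{ for all }j\}$ is an intersection of at most $2p$ closed half-spaces, and $\psi=\E1_{P_U}$. Thus $\nu$ is a mixture of the measures $\gamma_m(\cdot\mid P_U)$ with weights $e^\ell\gamma_m(P_U)$. By concavity of $-z\log z$, the average of $-\log\gamma_m(P_U)$ under these weights is at most $\ell$. Averaging the bound of Step 1 proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
Summing the exponential series, the right side of \eqref{eq:poisson} equals
$$
\prod_j\exp\big(-2\phi_j(w)+\phi_j(w)(2-e^{\beta\ip{u_j}y})\big)=f(w+y).
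$$
We have $0<R_Y(y)\le1.1^{|Y|}$, and each derivative multiplies a term by a polynomial in $Y$ and the $\phi_j$ with bounded coefficients. The differentiated series therefore converge absolutely and locally uniformly, with sums bounded in $w$.

For \eqref{eq:second}, fix $w$ and write $F=F_Y$. The function $q_Y$ is log-concave, and hence so is $F$. Thus $|\partial_a^2F|/F\le(\partial_a\log F)^2-\partial_a^2\log F$. Write $\sqrt tZ=Mg$ with $g\sim\gamma_d$, and let $\nu$ have density $q_Y(w+Mg)/F(w)$ with respect to $\gamma_d$. At $z=0$, the function $z\mapsto\log F(w+Mz)$ has gradient $\bar g:=\E_\nu g$ and Hessian $\Cov_\nu(g)-I_d$. Since $\sum_i\E[\xi_i\xi_i^T]=MM^T/t$,
$$
\frac t{F(w)}\sum_i\E|\partial^2_{\xi_i}F(w)|\le2|\bar g|^2+d-\E_\nu|g|^2.
$$
As $q_Y\le1$, Lemma \ref{lem:entropy}(i) applied to $\ip{\bar g}\cdot$ gives $|\bar g|^2\le2\log(1/F(w))$. Each factor of $q_Y$ is a log-concave function of one linear form with values in $[0,1]$. So Lemma \ref{lem:naz} gives $d-\E_\nu|g|^2\le CL\log(e/F(w))$.
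\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
After changing the $b_j$, we may take $x=0$. Write $\pi=\pi(t,0)$. The constants $C$ below do not depend on $c$, provided that $c$ is small. In all cases $\rho^2K\le c$.

\medskip
\textbf{Step 1: a formula for the derivative.} Let $(\xi_i')$ be a copy of $(\xi_i)$ and let $U$ be uniform on $[0,1]$, both independent of everything else. Put $\zeta_i:=\sqrt{1-t}\,\xi_i$ and $\zeta_i':=\sqrt{1-t}\,U\xi_i'$. Since $\xi_i$ is centered and independent of $W_t-\zeta_i$,
$$
\E\,\partial_{\xi_i}f(W_t)=\sqrt{1-t}\,\E\,\partial^2_{\xi_i'}f(W_t-\zeta_i+\zeta_i').
$$
Together with Gaussian integration by parts, this gives
$$
\partial_t\pi=\frac12\sum_i\E\big[\partial^2_{\xi_i'}f(W_t)-\partial^2_{\xi_i'}f(W_t+\zeta_i'-\zeta_i)\big].
$$
Make $Y$ random by defining the probability measure $\tP$ with $\tE[\,\cdot\,]:=\pi^{-1}\sum_Y\E[q_Y(W_t)\,\cdot\,]$. Under $\tP$, the pair $(\xi',U)$ keeps its law and is independent of $(\xi,Z,Y)$. Apply \eqref{eq:poisson} and integrate out $Z$ to get
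\begin{equation}\label{eq:deriv}
\partial_t\log\pi=\frac12\sum_i\tE[D_iG_i],\qquad D_i:=\frac{\partial^2_{\xi_i'}F_Y}{F_Y}(\sqrt{1-t}\,W),\qquad G_i:=1-R_Y(\zeta_i'-\zeta_i).
\end{equation}
In case (C) we redefine
$$
G_i:=R_Y(0)-R_Y(\zeta_i'-\zeta_i)-\partial_{\zeta_i-\zeta_i'}R_Y(-\zeta_i).
$$
Then \eqref{eq:deriv} remains true. Indeed, the new term contributes a multiple of $\E\,\partial_{\zeta_i-\zeta_i'}\partial^2_{\xi_i'}f(W_t-\zeta_i)$, and this vanishes because $\xi_i$ has mean zero and $\xi_i'$ has zero third moments.

\medskip
\textbf{Step 2: elementary bounds.} Under $\tP$ and given $W_t$, the count $|Y|$ is Poisson with mean $S=S(W_t)$. So $\tE2^{|Y|}=\tE e^S=1/\pi\le e^{3K}$, and by Jensen's inequality,
\begin{equation}\label{eq:Y}
\tE e^{\lambda|Y|}\le e^{5\lambda K},\qquad0\le\lambda\le1/2.
\end{equation}
The variable $D_i$ is a conditional expectation of $(\partial_{\xi_i'}^2q_Y/q_Y)(W_t)$, whose absolute value is at most $\rho^2\big((|Y|+2S)^2+2S\big)$. Hence
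\begin{equation}\label{eq:Dmom}
(\tE D_i^4)^{1/4}\le C\rho^2K^2\le CK.
\end{equation}
Put $T(a):=\beta\sum_jY_j\ip{u_j}a$. Then
\begin{equation}\label{eq:logR}
\log R_Y(y)=-T(y)+\sum_jY_j\,\chi(\beta\ip{u_j}y),\qquad\chi(z):=z+\log(2-e^z).
\end{equation}
For $|z|\le1/10$ we have $-2z^2\le\chi(z)\le0$, $|\chi'(z)|\le C|z|$ and $|\chi''(z)|\le C$. Let $T_i:=|T(\xi_i)|+|T(\xi_i')|$. Taylor's formula gives
\begin{equation}\label{eq:Gi}
|G_i|\le\begin{cases}Ce^{T_i}(T_i+\rho^2|Y|)&\text{in cases (A) and (B)},\\
Ce^{T_i}\big((T_i+\rho^2|Y|)^2+\rho^2|Y|\big)&\text{in case (C)}.\end{cases}
\end{equation}

\medskip
\textbf{Step 3: cancellation at a maximizer.} We show that in all cases
\begin{equation}\label{eq:Texp}
\tE e^{8T_i}\le C,
\end{equation}
and that in cases (B) and (C), for $a\in\{\xi_i,\xi_i'\}$, all integers $m\ge0$ and all $z\ge10$,
\begin{equation}\label{eq:Ttail}
\tP\big(|Y|=m,\ |T(a)|>z\rho\sqrt{Lm}\big)\le4e^{-(z-2)L}.
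\end{equation}
In case (A), \eqref{eq:Texp} follows from $T_i\le2\rho|Y|$ and \eqref{eq:Y}.

Now let $0$ maximize $\pi(t,\cdot)$, and put $\pi_i(x):=\E f(x+W_t-\zeta_i)$ and $r:=e^{\rho^2/2}$. Hoeffding's lemma gives $\E S(w+\zeta_i)\le rS(w)$. Using Jensen's inequality twice, we get $\pi\ge\pi(t,x)\ge\pi_i(x)^r$. Since $\pi\ge e^{-3K}$ and $\rho^2K\le c$, it follows that $\pi_i(x)\le\pi^{1/r}\le2\pi$ for all $x$.

Let $|\lambda|\rho\le1/10$. Under $\Pr$, the vector $\zeta_i+\lambda a$ is independent of $W_t-\zeta_i$. So \eqref{eq:logR} and \eqref{eq:poisson} give
\begin{equation}\label{eq:key}
\tE\exp\big(-\lambda T(a)-2\lambda^2\rho^2|Y|\big)\le\tE R_Y(\lambda a)=\frac{\E f(W_t+\lambda a)}\pi\le2.
\end{equation}
Taking $\lambda=\pm32$ and using the Cauchy--Schwarz inequality with \eqref{eq:Y}, we get $\tE e^{16|T(a)|}\le C$, and hence \eqref{eq:Texp}. If $m\ge100L$, then \eqref{eq:Ttail} follows from \eqref{eq:key} with $\lambda=\pm\rho^{-1}\sqrt{L/m}$ and Markov's inequality. If $m<100L$, the event in \eqref{eq:Ttail} is empty, because $|T(a)|\le\rho m$.

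\medskip
\textbf{Step 4: conclusion.} By \eqref{eq:Y}, \eqref{eq:Gi} and \eqref{eq:Texp}, we have $\tE G_i^4\le C$. With \eqref{eq:Dmom} and H\"older's inequality, this gives
\begin{equation}\label{eq:crude}
\sum_i\tE[|D_iG_i|1_E]\le CnK\,\tP(E)^{1/2}
\end{equation}
for every event $E$. In particular $|\partial_t\log\pi|\le CnK$.

For the other bound, let
$$
E_0:=\big\{|Y|\le C_2K,\ F_Y(\sqrt{1-t}\,W)\ge e^{-C_3KL}\big\}.
$$
At most $(p+1)^{C_2K}\le e^{C_2KL}$ vectors $Y$ have $|Y|\le C_2K$. Hence
$$
\tP(E_0^c)\le e^{3K}\big(2^{-C_2K}+e^{(C_2-C_3)KL}\big).
$$
In case (A) let $E_1:=E_0$. In the other cases let
$$
E_1:=E_0\cap\big\{T_i\le C_4\rho\sqrt{L|Y|}\text{ for all }i\big\}.
$$
By \eqref{eq:Ttail}, \eqref{eq:crude} and $nK\le e^{3L}$, we can fix $C_2,C_3,C_4$ so that $E_1^c$ contributes at most $n^{-3}$ to \eqref{eq:deriv}.

On $E_1$ we have $T_i\le C$, and \eqref{eq:Gi} gives $|G_i|\le C\omega$. Here $\omega$ equals $\rho|Y|$, $\rho\sqrt{L|Y|}$ and $\rho^2L|Y|$ in cases (A), (B) and (C), respectively. Neither $\omega$ nor $E_0$ depends on $\xi'$. Integrating over $\xi'$ with \eqref{eq:second}, we obtain
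$$
\sum_i\tE[|D_iG_i|1_{E_1}]\le C\sum_i\tE[|D_i|\,\omega\,1_{E_0}]\le\frac{CKL^2}t\,\tE\omega.
$$
Finally, $\tE|Y|=\bar S$. In cases (A) and (C) the last bound is therefore at most $\bar S/t$ when $c$ is small. In case (B) it is at most
$$
C\rho KL^{5/2}\sqrt{\bar S}/t\le(\bar S+C\rho^2K^2L^5)/t,
$$
as required.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

\begin{lemma}[\cite{DV76}]\label{lem:entropy}
Let $\mu$ and $\nu$ be probability measures.
\textup{(i)} For measurable $F$, we have $\int F\,d\nu\le\KL(\nu\|\mu)+\log\int e^Fd\mu$. In particular, $\nu(E)\log(1/\mu(E))\le\KL(\nu\|\mu)+\log2$ for every event $E$.
\textup{(ii)} If $\mu$ has compact support in $\R^d$, then the infimum of $\KL(\nu\|\mu)$ over all $\nu$ with mean $y$ equals $-\log\inf_g\int e^{\ip g{w-y}}d\mu(w)$.
\end{lemma}

\begin{lemma}[Pr\'ekopa \cite{P73}, Anderson \cite{A55}, \v Sid\'ak \cite{S67}]
Let $Z$ be a centered Gaussian vector. If $F(x,z)$ is log-concave, then so is $x\mapsto\E F(x,Z)$. If $A=\prod_j[-b_j,b_j]$, then $\Q(Z,A)=\Pr(Z\in A)\ge\prod_j\Pr(|Z_j|\le b_j)$.
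\end{lemma}

\begin{lemma}[{\cite[Sections 12 and 31]{R70}}]\label{lem:convex}
\textup{(i)} If $\kappa$ is finite and convex on $\R^d$, and $\D$ is proper, convex and lower semicontinuous, then $\inf_h\{\kappa(h)+\D^*(-h)\}=-\inf_y\{\kappa^*(y)+\D(y)\}$.
\textup{(ii)} Let $\ell\colon\R^d\to[-\infty,0]$ and $a\in\R$. If $\sup_x\{\ell(x)+\ip hx\}\ge a$ for all $h$, then $(0,a)$ lies in the closed convex hull of $\{(x,z):z\le\ell(x)\}$.
\end{lemma}

\begin{thebibliography}{99}
\bibitem{A55} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955).
\bibitem{AL26} P. M. Aronow and P. Lopatto. Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
\bibitem{BH10} A. Barvinok and J. A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. in Appl. Math.} 45 (2010).
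\bibitem{CC26} V. Chernozhukov and D. Chetverikov. High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.
\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013).
\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017).
\bibitem{CCKK26} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\bibitem{CCK23} V. Chernozhukov, D. Chetverikov and Y. Koike. Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{DNS23} A. De, S. Nadimpalli and R. A. Servedio. Gaussian approximation of convex sets by intersections of halfspaces. arXiv:2311.08575.
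\bibitem{DV76} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, III. \emph{Comm. Pure Appl. Math.} 29 (1976).
\bibitem{GZ26} Z. Gao and W. Zhang. Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.
\bibitem{G89} E. D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.} 64 (1989).
\bibitem{HC26} H. He and G. Cheng. The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.
\bibitem{KLP17} G. Kuperberg, S. Lovett and R. Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.} 27 (2017).
\bibitem{LM26} M. E. Lopes and R. Masini. High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
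\bibitem{M86} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986).
\bibitem{M74} A. A. Mogul'skii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19 (1974).
\bibitem{N03} F. Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003.
\bibitem{OV12} Y. Ollivier and C. Villani. A curved Brunn--Minkowski inequality on the discrete hypercube. \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{P73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{R70} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{R17} T. Rothvoss. Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.} 46 (2017).
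\bibitem{S67} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967).
\bibitem{S85} J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289 (1985).
\bibitem{TMR20} P. Turner, R. Meka and P. Rigollet. Balancing Gaussian vectors in high dimension. arXiv:1910.13972.
\end{thebibliography}
\end{document}
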